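\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\cal C}}
\newcommand{\LL}{{\cal L}}
\newcommand{\HH}{{\cal H}}
\newcommand{\F}{{\cal F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\omk}{{\sc OMK}}
\newcommand{\cmk}{{\sc CMK}}
\newcommand{\ow}{{\sc OW}}

\begin{document}

\title{Approximation schemes for assigning ordered items\\ to non-identical bins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}
\begin{abstract}
We study two assignment problems in which the bins agree on a ranking
of the items but may otherwise differ arbitrarily, and we give a
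deterministic polynomial time approximation scheme (PTAS) for each. In
{\it ordered multiple knapsack}, items have profits and every bin has
its own family of feasible sets, closed under removing an item and
under replacing an item by a smaller one. We show that a
$\beta$-approximation for one bin yields a $(\beta-\eps)$-approximation
for any number of bins. The known reduction for separable assignment
problems loses a factor of $1-1/e$. In particular, we obtain a PTAS for
multiple knapsack where every bin has its own capacity and its own
cardinality bound. A scheme for this problem was known only for
identical bins. In {\it ordered welfare maximization}, every bin has its
own fractionally subadditive valuation, given by a value oracle. Here
the exponent of $n$ in our running time is
$O(\frac1\eps\log\frac1\eps)$, and we prove that an exponent of
$\Omega(\frac1\eps)$ is necessary. Both schemes reduce the input to
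logarithmically many item types, and apply a dynamic program that keeps
a constant number of bits per type. Its transitions are rounded without
bias, so the precision that it needs does not depend on the number of
bins.
\end{abstract}

\section{Introduction}
The multiple knapsack problem \cite{Kel99,CK05,Jan09} is a basic model
for loading vehicles, placing files on disks and admitting jobs to
servers. There are $n$ items with sizes and profits, and $m$ bins with
capacities, and a most profitable subset of the items is to be packed.
In this model a bin is described by a single number. Real bins differ
in more ways than that, and below we define the variants that we
address.

A server typically limits both the total memory of its jobs and their
number. In the {\sc cardinality constrained multiple knapsack problem}
(\cmk), the items $I=\{1,\ldots,n\}$ have sizes
$0\le s_1\le\cdots\le s_n$ and profits $p_j>0$. Bin $i$ has a capacity
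$c_i$ and a cardinality bound $k_i$, and it can receive at most $k_i$
items, of total size at most $c_i$. The goal is to maximize the profit
of the packed items. Two bins may be incomparable, since one may have
more space and the other more slots. Still, all bins agree on which of
two items is easier to pack.

This agreement is the only property that we use. Let $I$ be partitioned
into $w$ given {\it chains}, where $w$ is a constant (the main case is
$w=1$). Item $j$ {\it precedes} item $j'$ if they belong to the same
chain and $j<j'$. An {\it exchange} replaces an item of a set by a
preceding item that is not in the set. In the {\sc ordered multiple
knapsack problem} (\omk), item $j$ has a rational profit $p_j>0$, and
bin $i$ has a non-empty family $\F_i$ of feasible sets, closed under
taking subsets and under exchanges. The goal is to find disjoint sets
$S_i\in\F_i$ maximizing $\sum_i p(S_i)$, where
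$p(S)=\sum_{j\in S}p_j$. The families are accessed through a
{\it $\beta$-procedure}, for some $0<\beta\le1$. Given a bin $i$ and a
set $R$, the procedure returns a subset $Q\subseteq R$ with
$Q\in\F_i$, such that $p(Q)\ge\beta p(R)$ whenever $R\in\F_i$. A
feasibility test gives a $1$-procedure, and a $\beta$-approximation
algorithm for a single bin is a $\beta$-procedure.

In other applications the value of an item depends on the bin and on
its other contents. For example, advertisers may agree on which slots
are better, while valuing sets of slots very differently. A set function
is {\it fractionally subadditive} (XOS) if it is the maximum of finitely
many non-negative additive functions. This class contains all monotone
submodular functions that vanish on the empty set. In the {\sc ordered
welfare problem} (\ow), bin $i$ has an XOS valuation $v_i$ that never
decreases under an exchange, and the goal is to find disjoint sets $S_i$
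maximizing $\sum_i v_i(S_i)$. The valuations are accessed by {\it value
queries}, which return the rational number $v_i(S)$ for given $i$ and
$S$. The input length is understood to account for $m$, $n$ and the
encoding length of an answer.

We write \opt\ for the optimal value. A $\beta$-approximation algorithm
runs in polynomial time and returns a solution of value at least
$\beta\cdot\opt$. A polynomial time approximation scheme (PTAS) provides
a $(1-\eps)$-approximation algorithm for every fixed $\eps>0$. It is
{\it efficient} (an EPTAS) if the degree of the polynomial does not
depend on $\eps$.

\medskip
\noindent{\bf Previous results. \ } Multiple knapsack has a PTAS, due to
Kellerer \cite{Kel99} for equal capacities and to Chekuri and Khanna
\cite{CK05} for arbitrary capacities, and an EPTAS, due to Jansen
\cite{Jan09}. It has no fully polynomial scheme even for two bins,
unless P${}={}$NP \cite{CK05}. If sizes and profits may depend on the
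bin, we get the generalized assignment problem (GAP), which is APX-hard
even if only the sizes, or only the profits, depend on the bin
\cite{CK05}. Nutov, Beniaminy and Yuster \cite{NBY06} obtained the ratio
$1-1/e$ for GAP with bin-independent profits. Fleischer, Goemans,
Mirrokni and Sviridenko \cite{FGMS11} considered {\it separable
assignment problems}, where each bin has an arbitrary family closed
under taking subsets. They turned a $\beta$-approximation for one bin
into a $(1-1/e)\beta$-approximation for many bins, up to an arbitrarily
small loss. For GAP, Feige and Vondr\'ak \cite{FV06} improved $1-1/e$ by
a very small constant. Without an order on the items (that is, for
$w=n$), \omk\ contains maximum coverage, so the factor $1-1/e$ cannot be
improved unless P${}={}$NP \cite{Fei98}.

For \cmk, the method of \cite{FGMS11} and the single bin scheme of
\cite{CKPP00} give the ratio $1-1/e-\eps$. Doron-Arad, Kulik and
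Shachnai \cite{DKS23} designed an EPTAS for the case where all bins have
the same capacity and the same cardinality bound. Their work is the
closest to ours. For minimizing the number of identical bins, Caprara,
Kellerer and Pferschy \cite{CKP03} gave an asymptotic scheme for vectors
that form a constant number of chains, and Epstein and Levin \cite{EL10}
gave a fully polynomial asymptotic scheme for cardinality constraints.

For welfare maximization without a common order, the best ratio
attainable with polynomially many value queries is $1-1/e$ for
submodular valuations \cite{Von08,MSV08}. For XOS valuations even the
ratio $n^{-1/2+\delta}$, for fixed $\delta>0$, is unattainable in this
model \cite{MSV08}, while the stronger demand queries give $1-1/e$
\cite{Fei09}. Instances with a common ranking are standard in fair
division \cite{BL16}. As far as we know, the existence of a PTAS was
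open for \cmk\ with non-identical bins, and also for \omk\ and for \ow.

We explain where the earlier approaches stop. Grouping reduces a
multiple knapsack instance to $d=O(\log n)$ item types for fixed $\eps$
\cite{CK05}. A dynamic program that records the number of used items of
each type has $n^{O(d)}$ states, which is quasi-polynomial. Rounding the
state in the usual way does not help, because an error is made at each
of the $m$ bins, and so the relative precision must be about $\eps/m$.
The known schemes avoid this by grouping the bins as well, or by using
their symmetry, and so they need bins that are comparable or identical.
Sampling the bins independently from a configuration linear program
needs no such assumption, but it loses the factor $1-1/e$ through
collisions.

In this paper we give a deterministic $(\beta-\eps)$-approximation
algorithm for \omk, for every polynomial time $\beta$-procedure. This
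yields a PTAS for \cmk, and a PTAS for GAP with bin-independent profits
whenever the bins rank the sizes in the same order. We also give a
deterministic PTAS for \ow\ that uses only value queries. Neither general
result can be strengthened to an EPTAS, since $n^{\Omega(1/\eps)}$
feasibility tests or value queries are needed. This lower bound does not
apply to \cmk\ itself, for which we leave the existence of an EPTAS
open.

Section \ref{sec:methods} outlines our methods. Section \ref{sec:types}
contains the dynamic program, and Sections \ref{sec:omk} and
\ref{sec:ow} apply it to \omk\ and \ow. The lower bound is proved in the
Appendix.

\section{Methods}\label{sec:methods}
Both schemes first partition the relevant items into $O(\log n)$ types.
For \omk\ we follow Chekuri and Khanna \cite{CK05}: we round the
profits, guess the contribution of each profit class, and apply the
linear grouping of Fernandez de la Vega and Lueker \cite{FL81}. For \ow\
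we use groups of geometrically growing cardinalities, a relative of the
geometric grouping of Karmarkar and Karp \cite{KK82}. The contents of a
bin are then described by a {\it configuration}, which specifies a number
of items of each type. The counting idea of \cite{CK05} allows us to
restrict each bin to a polynomial number of configurations.

The main task is to select one configuration for every bin. We process
the bins one by one, and describe the remaining supply by a {\it
window}. We take this term from Epstein and Levin \cite{EL10}, where a
window is a rounded description of the room left in a bin. Items are
charged to windows in aggregate, and the resulting excess is removed
afterwards. Our windows describe the room left in the supply of each
type. A coordinate of a window takes only a constant number of values,
so there are polynomially many windows.

A bin usually consumes much less than one unit of a coordinate. If it
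consumes a fraction $u$ of a unit, we charge it a whole unit with
probability $u$, and nothing otherwise. The point is that the charge is
drawn {\it after} the configuration is chosen. If the charges were drawn
in advance, the optimization would prefer the configurations that happen
to be undercharged. In our order the errors form a martingale under
every policy, and their variance is bounded by the size of the window,
regardless of the number of bins. We compute an optimal policy and
follow it, choosing the charges by a pessimistic estimator \cite{Rag88}.

Replacing a deterministic motion by a random walk on a grid with the
same drift is the Markov chain approximation method of numerical control
\cite{KD01}, and random rounding of a consumed resource was used for
constrained paths in \cite{CSS08}. See also \cite{Ash26} for a recent
near-linear time approximation algorithm for paths with one constrained
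resource. Our proofs do not rely on results of these works.

Throughout, $n\ge2$ and $\eps=1/q$, where $q\ge12$ is a multiple of $3$.
We use two simple facts. First, for a constant integer $c$, the number
of vectors of $d$ non-negative integers whose sum is at most $cqd$ is
\begin{equation}\label{eq:count}
\binom{cqd+d}{d}\le \bigl(e(cq+1)\bigr)^d=q^{O(d)}.
\end{equation}
Second, write $T\preceq S$ if there is a bijection $\phi:T\to S$ such
that every $j\in T$ equals or precedes $\phi(j)$.

\begin{lemma}\label{lem:exchange}
If $T\preceq S$, then $T$ is obtained from $S$ by a sequence of
exchanges.
\end{lemma}
\begin{proof}
If $T\ne S$, pick $j\in T\setminus S$. Then $j$ precedes $\phi(j)$.
Replace $\phi(j)$ by $j$ in $S$, and redefine $\phi(j)=j$. The
hypothesis still holds, and $\phi$ has one more fixed point.
\end{proof}

\section{A dynamic program for few item types}\label{sec:types}
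We consider the following {\it selection problem}. There are $d$ types,
and type $t$ has a positive integer supply $N_t$. A configuration is an
integer vector $C$ with $0\le C_t\le N_t$ for all $t$. Bin $i$ has an
explicit list $\C_i$ of configurations, which contains the zero vector.
For every $C\in\C_i$ and every type $t$, a rational {\it price}
$\pi_i(C,t)\ge0$ is given. Let
\[
Z=\max\Bigl\{\sum_{i=1}^m\sum_{t=1}^d\pi_i(C^i,t)\ :\
C^i\in\C_i \mbox{ for all } i,\quad \sum_{i=1}^m C^i_t\le N_t \mbox{ for all } t\Bigr\}.
\]
We will find configurations $C^i\in\C_i$ and sets $U_i$ of {\it
retained} types such that
\begin{equation}\label{eq:goal}
\sum_{i:\,t\in U_i}C^i_t\le(1+\eps)N_t\quad\mbox{for all } t,
\qquad\qquad
\sum_{i=1}^m\sum_{t\in U_i}\pi_i(C^i,t)\ge(1-\eps)Z .
\end{equation}

Let $K=10q^3$ and $D=5q^2$. The supply of each type is scaled to $K$
units, and $D$ is the error that we tolerate. We have
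\begin{equation}\label{eq:par}
K+2D=(1+\eps)K,\qquad\qquad \frac{2K+D}{D^2}=\frac{4q+1}{5q^2}\le\eps .
\end{equation}
A {\it window} is a vector $W\in\{0,1,\ldots,K+D\}^d$. All coordinates
of the initial window $W^0$ equal $K+D$.

A {\it move} of bin $i$ is a pair $(C,U)$, where $C\in\C_i$ and $U$ is a
set of types. Its {\it load} $u$ and its {\it gain} $g$ are the vectors
with $u_t=KC_t/N_t$ and $g_t=\pi_i(C,t)$ for $t\in U$, and with
$u_t=g_t=0$ for $t\notin U$. The move {\it fits} $W$ if $u\le W$. Thus a
move with $U=\emptyset$ always fits. The {\it charge} of a move is the
random vector $r$ with independent coordinates such that
$r_t\in\{\lfloor u_t\rfloor,\lceil u_t\rceil\}$ and $\Ex[r_t]=u_t$. If
$f$ is the fractional part of $u_t$, then
\begin{equation}\label{eq:var}
\Ex[(u_t-r_t)^2]=f(1-f)\le u_t .
\end{equation}
Since $W$ is integral, $W-r$ is a window whenever the move fits $W$. We
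set $V_{m+1}(W)=0$, and for $i=m,\ldots,1$ and every window $W$ we
compute
\begin{equation}\label{eq:dp}
V_i(W)=\max\Bigl\{\sum_t g_t+\Ex\bigl[V_{i+1}(W-r)\bigr]\Bigr\},
\end{equation}
where the maximum is over the moves of bin $i$ that fit $W$. We first
show that the random charges lose little value.

\begin{lemma}\label{lem:complete}
$V_1(W^0)\ge(1-K/D^2)Z$.
\end{lemma}
\begin{proof}
Let $C^1,\ldots,C^m$ attain $Z$. Let $u^i$ be the load of the move
$(C^i,\{1,\ldots,d\})$, so that $\sum_i u^i_t\le K$ for every $t$. Draw
independent charges $r^1,\ldots,r^m$ for these moves. For
$i=1,\ldots,m$, let $U_i=\{t:u^i_t\le W^{i-1}_t\}$, and obtain $W^i$
from $W^{i-1}$ by subtracting $r^i_t$ from each coordinate $t\in U_i$.

The move $(C^i,U_i)$ fits $W^{i-1}$, and both are determined by
$r^1,\ldots,r^{i-1}$. Conditioned on these vectors, $W^{i-1}-W^i$ is
distributed as the charge of this move. Hence (\ref{eq:dp}) gives
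\[
\Ex[V_i(W^{i-1})]\ge\sum_t\pi_i(C^i,t)\Pr[t\in U_i]+\Ex[V_{i+1}(W^i)] .
\]
If $t\notin U_i$, then $u^i_t>W^{i-1}_t\ge K+D-\sum_{l<i}r^l_t$. As
$u^i_t\le K-\sum_{l<i}u^l_t$, this implies
$\sum_{l<i}(r^l_t-u^l_t)>D$. The last sum has mean zero, and its
variance is at most $K$ by (\ref{eq:var}). By Chebyshev's inequality,
$\Pr[t\notin U_i]\le K/D^2$. Summing the displayed inequality over $i$
proves the lemma.
\end{proof}

We next use the table to construct a solution deterministically. Start
from $W^0$. In step $k=1,\ldots,m$, take a move $(C^k,U_k)$ that attains
$V_k(W^{k-1})$, and let $u^k$ and $g^k$ be its load and its gain. Then
pick one of the possible values $r^k$ of its charge, and set
$W^k=W^{k-1}-r^k$. To specify which value is picked, let
\[
\eta^{i,k}_t=\sum_{l=i}^k(u^l_t-r^l_t)
\]
be the error in type $t$ during steps $i,\ldots,k$, where
$\eta^{k,k-1}_t=0$. Let $\gamma=1-(K+D)/D^2>0$, and define
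\[
\Phi_k=\gamma V_{k+1}(W^k)+
\sum_{i=1}^k\sum_{t=1}^d g^i_t\left(1-\frac{(\eta^{i,k}_t)^2+W^k_t}{D^2}\right).
\]
We pick a value $r^k$ that maximizes $\Phi_k$. The role of the term
$W^k_t$ is to pay for the variance of the remaining steps.

\begin{lemma}\label{lem:potential}
$\Phi_k\ge\Phi_{k-1}$ for $k=1,\ldots,m$.
\end{lemma}
\begin{proof}
Fix the first $k-1$ steps and the move of step $k$, and let $r^k$ be the
random charge of this move. It suffices to prove that
$\Ex[\Phi_k]\ge\Phi_{k-1}$. For $i\le k$, the equality
$\Ex[r^k_t]=u^k_t$ and (\ref{eq:var}) give
\[
\Ex\bigl[(\eta^{i,k}_t)^2+W^k_t\bigr]
=(\eta^{i,k-1}_t)^2+\Ex\bigl[(u^k_t-r^k_t)^2\bigr]+W^{k-1}_t-u^k_t
\le(\eta^{i,k-1}_t)^2+W^{k-1}_t .
\]
So no term of the double sum with $i<k$ decreases in expectation. For
$i=k$ the right hand side is at most $K+D$, and hence the new terms have
total expectation at least $\gamma\sum_t g^k_t$. Finally, by the choice
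of the move,
$\gamma\sum_t g^k_t+\gamma\,\Ex[V_{k+1}(W^k)]=\gamma V_k(W^{k-1})$.
\end{proof}

It remains to remove the excess. We give priority to the later bins, and
delete $t$ from $U_i$ whenever $\sum_{l=i}^m u^l_t>K+2D$. All these
tests use the loads as they were before any deletion.

\begin{lemma}
The configurations $C^i$ and the resulting sets $U_i$ satisfy
(\ref{eq:goal}).
\end{lemma}
\begin{proof}
Consider a type $t$ that is retained by some bin, and let $i$ be the
first such bin. The retained load of this type is at most
$\sum_{l\ge i}u^l_t\le K+2D=(1+\eps)K$. Multiplying by $N_t/K$ gives the
first inequality.

Suppose that $t$ was deleted from $U_i$. Since
$\sum_{l\ge i}r^l_t=W^{i-1}_t-W^m_t\le K+D$, we have $\eta^{i,m}_t>D$,
and so the term of $(i,t)$ in $\Phi_m$ is not positive. Every other term
is at most $g^i_t$, and $V_{m+1}=0$. Thus the total retained price is at
least $\Phi_m$. By Lemmas \ref{lem:complete} and \ref{lem:potential} and
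by (\ref{eq:par}),
\[
\Phi_m\ge\Phi_0=\gamma V_1(W^0)\ge
\Bigl(1-\frac{K+D}{D^2}\Bigr)\Bigl(1-\frac K{D^2}\Bigr)Z\ge(1-\eps)Z ,
\]
as required.
\end{proof}

There are $(K+D+1)^d=q^{O(d)}$ windows. Bin $i$ has $2^d|\C_i|$ moves,
and a charge has at most $2^d$ possible values. Every probability in
(\ref{eq:dp}) is a multiple of $1/(N_1\cdots N_d)$. Hence the product of
$(N_1\cdots N_d)^m$ and the denominators of the prices is a common
denominator of the table, and all the arithmetic can be done exactly on
numbers of polynomial length. We summarize this section as follows.

\begin{theorem}\label{thm:select}
A solution of the selection problem that satisfies (\ref{eq:goal}) can
be found deterministically in time $(1/\eps)^{O(d)}$ times a polynomial
in the length of its input.
\end{theorem}

\section{An approximation scheme for \omk}\label{sec:omk}
We first discard every item that is not feasible by itself in any bin.
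These items are identified by applying the $\beta$-procedure to
singletons. We may assume that some item remains. Let $p_{max}\le\opt$
be the largest remaining profit, and let $p_0=\eps p_{max}/n$. We discard
the items of profit below $p_0$, whose total profit is at most
$\eps\opt$. Every other profit $p_j$ is rounded down to the nearest
number $p'_j$ of the form $p_0(1+\eps)^h$, for an integer $h\ge0$. The
optimal value $\opt'$ of the rounded instance satisfies
\[
\opt'\ge\frac{1-\eps}{1+\eps}\,\opt\ge(1-2\eps)\opt .
\]
A {\it scale} is a number $2^hp_0$, for an integer
$0\le h\le\log_2(qn^2)$. The rounded profit of any non-empty set of
remaining items lies in $[\sigma,2\sigma)$ for some scale $\sigma$.

A {\it class} is a maximal set of remaining items with a common chain
and a common rounded profit. The number of classes is
$G\le w(1+\log_{1+\eps}(qn))=O(wq\log(qn))$. Among the optimal solutions
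of the rounded instance, let $S^*_1,\ldots,S^*_m$ be one that minimizes
the sum of the indices of the packed items. This solution packs a prefix
of every class, since otherwise an exchange would reduce this sum
without changing the rounded profit.

We guess the scale $P$ with $P\le\opt'<2P$, and let $\tau=\eps P/G$.
Here guessing means that we try all possibilities and return the best
solution found. For a class $c$ of rounded profit $\rho_c$, let
$b_c=\lceil\tau/\rho_c\rceil$. Starting from its first item, we cut the
class into consecutive {\it blocks} of $b_c$ items, ignoring a remainder
of fewer than $b_c$ items. For every $c$, we guess the number $h_c$ of
blocks that are entirely packed by $S^*_1,\ldots,S^*_m$. Each block has
rounded profit at least $\tau$, so we only need to try vectors with
$\sum_c h_c\le2P/\tau=2qG$. By (\ref{eq:count}) there are $q^{O(G)}$ of
them.

The types are defined as follows. Each type $t$ has a block $B_t$, which
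is used for testing feasibility, and a block $B'_t$, from which items
are actually packed. If $b_c=1$, then each of the first $h_c$ blocks of
class $c$ defines a type, and serves as both $B_t$ and $B'_t$. If
$b_c>1$, then each of the blocks number $2,\ldots,h_c$ serves as $B_t$
for a type, and $B'_t$ is the block just before it. In both cases we let
$N_t=b_c$ and $\rho_t=\rho_c$. The blocks $B_t$ are pairwise disjoint,
and so are the blocks $B'_t$. Every item of $B'_t$ equals or precedes
every item of $B_t$. The number of types is $d\le2qG$, and guesses with
$d=0$ are skipped. For a configuration $C$, let
$\rho(C)=\sum_t\rho_tC_t$.

\begin{lemma}\label{lem:blocks}
For the correct guess, the configurations defined by
$C^{*i}_t=|S^*_i\cap B_t|$ satisfy $\sum_iC^{*i}_t\le N_t$ for all $t$,
and $\sum_i\rho(C^{*i})\ge(1-3\eps)\opt'$.
\end{lemma}
\begin{proof}
The first claim holds because the sets $S^*_i$ are disjoint. A packed
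item outside $\bigcup_tB_t$ belongs to a class with $b_c>1$. Such a
class has at most $2b_c-1$ of these items, namely at most $b_c$ in its
first block, and at most $b_c-1$ after its entirely packed blocks. Since
$\rho_c\le(b_c-1)\rho_c<\tau$, their rounded profit is below $3\tau$.
The total loss is at most $3\tau G=3\eps P\le3\eps\opt'$.
\end{proof}

We next reduce the number of configurations. Let $\LL$ be the set of all
configurations of the form
\[
C_t=z_t\Bigl\lceil\frac{\eps\sigma}{d\rho_t}\Bigr\rceil\qquad(t=1,\ldots,d),
\]
where $\sigma$ is a scale and $z_1,\ldots,z_d$ are non-negative integers
of sum at most $2qd$. By (\ref{eq:count}),
$|\LL|\le q^{O(d)}\log(qn)$.

\begin{lemma}\label{lem:list}
For every configuration $C^*$ there is $C\in\LL$ with $C\le C^*$ and
$\rho(C)\ge(1-\eps)\rho(C^*)$.
\end{lemma}
\begin{proof}
The zero vector is in $\LL$, so assume that $C^*\ne0$, and take a scale
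with $\sigma\le\rho(C^*)<2\sigma$. Let
$a_t=\lceil\eps\sigma/(d\rho_t)\rceil$, $z_t=\lfloor C^*_t/a_t\rfloor$
and $C_t=z_ta_t$. Then
$\frac{\eps\sigma}d\sum_tz_t\le\rho(C)<2\sigma$, so $C\in\LL$. The loss
in each type is at most $(a_t-1)\rho_t<\eps\sigma/d$.
\end{proof}

For $C\in\LL$, let $R(C)$ consist of the first $C_t$ items of $B_t$, for
every $t$. For every bin $i$ we apply the $\beta$-procedure to $R(C)$,
and obtain a feasible set $Q_i(C)\subseteq R(C)$. We add to $\C_i$ the
configuration $C'$ with $C'_t=|Q_i(C)\cap B_t|$, and give it the prices
$\pi_i(C',t)=\rho_tC'_t$. This defines an instance of the selection
problem.

\begin{lemma}\label{lem:Z}
For the correct guess, $Z\ge\beta(1-7\eps)\opt$.
\end{lemma}
\begin{proof}
Fix a bin $i$, and let $C\le C^{*i}$ be given by Lemma \ref{lem:list}.
The $k$-th item of $B_t$ equals or precedes the $k$-th item of
$S^*_i\cap B_t$. Hence $R(C)\preceq S$ for some $S\subseteq S^*_i$, and
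$R(C)\in\F_i$ by Lemma \ref{lem:exchange}. The configuration $C'$
obtained from $Q_i(C)$ therefore satisfies $C'\le C^{*i}$ and
\[
\rho(C')\ge\frac{p(Q_i(C))}{1+\eps}\ge\frac{\beta\,p(R(C))}{1+\eps}
\ge\beta(1-\eps)\rho(C)\ge\beta(1-\eps)^2\rho(C^{*i}).
\]
By Lemma \ref{lem:blocks}, these configurations respect the supplies,
and their total price is at least
$\beta(1-\eps)^2(1-3\eps)(1-2\eps)\opt$.
\end{proof}

We apply Theorem \ref{thm:select}, and let bin $i$ request $C^i_t$ items
of each type $t\in U_i$. There are at most $(1+\eps)N_t$ requests of
type $t$. If there are more than $N_t$, we cancel arbitrary ones until
$N_t$ remain. The remaining requests are served by distinct items of
$B'_t$.

The resulting sets $S_i$ are disjoint. To see that they are feasible,
let $Q\in\F_i$ be a set from which $C^i$ was obtained. For each $t$, the
set $S_i$ has at most $|Q\cap B_t|$ items of $B'_t$. Thus
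$S_i\preceq S$ for some $S\subseteq Q$, and $S_i\in\F_i$. This holds for
every guess. For the correct guess, Lemma \ref{lem:Z} shows that the
profit is at least $\frac{1-\eps}{1+\eps}Z\ge\beta(1-9\eps)\opt$. Since
$d=O(wq^2\log(qn))$, we arrive at the following result.

\begin{theorem}\label{thm:omk}
Given a $\beta$-procedure, a solution of \omk\ of profit at least
$\beta(1-9\eps)\opt$ can be found deterministically. The running time
and the number of calls to the procedure are at most
$(n/\eps)^{O(w\eps^{-2}\log(1/\eps))}$ times a polynomial in the input
length.
\end{theorem}

\begin{corollary}
Each of the following problems has a PTAS, where the number of bins is a
part of the input.
\begin{enumerate}
\item \cmk, with arbitrary capacities and cardinality bounds.
\item GAP with bin-independent profits, if the sizes satisfy
$0\le s_{i1}\le\cdots\le s_{in}$ for every bin $i$. A bin may have any
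number of knapsack constraints of this form.
\item The extension of \cmk\ where each item has one of a constant
number of colors, and each bin also has its own upper bounds on the
number of items of every color and on the number of distinct colors.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first two problems there is one chain. In the third, every color
is a chain, sorted by non-decreasing size. In all cases feasibility is
preserved by removals and exchanges, and it can be tested in polynomial
time. So Theorem \ref{thm:omk} applies with $\beta=1$.
\end{proof}

\section{An approximation scheme for \ow}\label{sec:ow}
Here the items have no fixed profits, so the types must be defined by
the order alone. We use the following property of an XOS function $v$.
If $X_1,\ldots,X_r$ are disjoint sets of items, then for every set $S$,
\begin{equation}\label{eq:xos}
\frac1r\sum_{h=1}^rv(S\setminus X_h)\ge\Bigl(1-\frac1r\Bigr)v(S).
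\end{equation}
Indeed, $v$ is bounded from below by a non-negative additive function
that agrees with it on $S$, and (\ref{eq:xos}) holds for such a
function. Note also that $v$ is monotone.

We define the types of one chain, whose items occupy the {\it positions}
$1,2,\ldots$ in their order. Let $a_1=1$ and $E_0=0$, and for $t\ge1$
let
\[
N_t=\lfloor\eps a_t\rfloor+1,\qquad a_{t+1}=a_t+N_t,\qquad
E_t=E_{t-1}+\lfloor(1+\eps)N_t\rfloor .
\]
Every $t$ for which $E_t$ is at most the length of the chain is a type.
Its supply is $N_t$, and its block $B_t$ consists of the items in
positions $E_{t-1}+1,\ldots,E_t$. Thus a block has room for the excess
allowed by (\ref{eq:goal}). We have $a_{t+1}>(1+\eps)a_t$ and
$a_t\le N_1+\cdots+N_t=a_{t+1}-1\le(1+\eps)a_t$. Since
$(1+\eps)^2\le1+3\eps$ and $E_t$ is an integer, it follows that
\begin{equation}\label{eq:ends}
(1+\eps)^{t-1}\le a_t\le E_t\le a_t+\lfloor3\eps a_t\rfloor .
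\end{equation}
The total number of types in all chains is therefore
$d\le w(1+\log_{1+\eps}n)=O(wq\log n)$. Below, comparisons of types and
prefix sums over types are always taken within one chain.

\begin{lemma}\label{lem:shift}
There are disjoint sets $S_1,\ldots,S_m$ with
$\sum_iv_i(S_i)\ge(1-3\eps)\opt$, whose items can be labeled by types of
their own chains so that the following holds. The labels are
non-decreasing along each chain, at most $N_t$ items have label $t$, and
the position of every item with label $t$ is at least $E_t$.
\end{lemma}
\begin{proof}
Let $r=q/3$, and let $X_h$ be the set of items whose position is
congruent to $h$ modulo $r$. Sum (\ref{eq:xos}) over the sets of an
optimal solution. For some $h$, deleting $X_h$ from all of them leaves
sets $S_i$ of total value at least $(1-3\eps)\opt$.

Consider an item outside $X_h$, in position $x$. Let $x'$ be its rank
among the items of its chain that are outside $X_h$. Then
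$x\ge x'+\lfloor x/r\rfloor=x'+\lfloor3\eps x\rfloor$. Label the item by
the index $t$ with $a_t\le x'<a_{t+1}$. The labels are non-decreasing,
and label $t$ is used at most $N_t$ times. The inequalities
(\ref{eq:ends}) hold for every index $t\ge1$, and so
$x\ge a_t+\lfloor3\eps a_t\rfloor\ge E_t$. In particular, $t$ is a type.
\end{proof}

We next define a short list $\LL$ of configurations. Choose a {\it level}
$\ell_t\in\{0,\ldots,\lfloor\log_2n\rfloor\}$ for every type, so that
the levels are non-decreasing along each chain. Let $d_t$ be the number
of types that have the same chain and the same level as $t$, and let
$b_t=\lceil2^{\ell_t}/(2qd_t)\rceil$. Choose non-negative integers $z_t$
whose sum over all $d$ types is at most $4qd$, and let $C_t=z_tb_t$. The
list $\LL$ consists of all configurations obtained in this way. For a
chain with $d'$ types there are at most $2^{d'+\log_2n}$ choices of
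levels. So by (\ref{eq:count}), $|\LL|\le n^wq^{O(d)}$. In this section,
$R(C)$ consists of the {\it last} $C_t$ items of $B_t$, for every $t$.

\begin{lemma}\label{lem:owlist}
There are $C^1,\ldots,C^m\in\LL$ such that $\sum_iC^i_t\le N_t$ for all
$t$, and $\sum_iv_i(R(C^i))\ge(1-4\eps)\opt$.
\end{lemma}
\begin{proof}
Take the sets and labels of Lemma \ref{lem:shift}. Fix $i$, and let
$C^*_t$ be the number of items of $S_i$ with label $t$. It suffices to
find $C\in\LL$ with $C\le C^*$ and $v_i(R(C))\ge(1-\eps)v_i(S_i)$.

Let $n_t=\sum_{h\le t}C^*_h$. Choose
$\ell_t=\lfloor\log_2\max\{n_t,1\}\rfloor$,
$z_t=\lfloor C^*_t/b_t\rfloor$ and $C_t=z_tb_t$. Consider the $d_t$
types that have the same chain and the same level $\ell$ as a given type
$t$. Their entries in $C^*$ sum to less than $2^{\ell+1}$, so their
entries in $z$ sum to at most $4qd_t$. Hence $C\in\LL$. The total
decrease from $C^*$ to $C$ in these types is at most
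$d_t(b_t-1)<2^\ell/(2q)$. Summing over the levels up to $\ell_t$, the
total decrease in the types up to $t$ is less than $2^{\ell_t}/q$. This
is at most $\eps n_t$ if $n_t\ge1$, and there is no decrease if $n_t=0$.
The decrease is an integer, and therefore
\begin{equation}\label{eq:prefix}
\sum_{h\le t}C_h\ge n_t-\lfloor\eps n_t\rfloor\qquad\mbox{for every type } t.
\end{equation}

Number the items of $S_i$ in each chain by $1,2,\ldots$ in their order.
By (\ref{eq:xos}), we can delete the items whose numbers lie in one
residue class modulo $q$, and obtain a set $S'$ with
$v_i(S')\ge(1-\eps)v_i(S_i)$. In each chain, the items of $S_i$ with
labels at most $t$ are the first $n_t$ ones, and at least
$\lfloor\eps n_t\rfloor$ of them are deleted. So if the $k$-th item of
$S'$ in a chain has label $t$, then $k\le\sum_{h\le t}C_h$ by
(\ref{eq:prefix}). The $k$-th item of $R(C)$ in this chain thus exists
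and has position at most $E_t$, whereas the $k$-th item of $S'$ has
position at least $E_t$. Hence $T\preceq S'$ for some $T\subseteq R(C)$.
By monotonicity and Lemma \ref{lem:exchange},
$v_i(R(C))\ge v_i(T)\ge v_i(S')$.
\end{proof}

We let $\C_i=\LL$ for every bin. For a set $U$ of types, write
$B_U=\bigcup_{t\in U}B_t$. The prices of a configuration $C$ in bin $i$
are a non-negative solution of the linear system
\begin{equation}\label{eq:prices}
\sum_{t}\pi_i(C,t)=v_i(R(C)),\qquad\quad
\sum_{t\in U}\pi_i(C,t)\le v_i(R(C)\cap B_U)\quad\mbox{for all } U ,
\end{equation}
where the first sum is over all $d$ types. A solution exists: take an
additive function that attains the maximum defining $v_i(R(C))$, and let
$\pi_i(C,t)$ be its value on $R(C)\cap B_t$. The system is written down
using $2^d$ value queries, and a solution is found by linear
programming. By Lemma \ref{lem:owlist}, this instance of the selection
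problem has $Z\ge(1-4\eps)\opt$.

We apply Theorem \ref{thm:select}, and give bin $i$ exactly $C^i_t$
items of $B_t$ for every $t\in U_i$. The number of items needed from
$B_t$ is an integer not exceeding $(1+\eps)N_t$, so it is at most
$|B_t|$, and the sets can be chosen to be disjoint. Since $R(C^i)$ uses
the last items of each block, the set $T_i$ given to bin $i$ satisfies
$T_i\preceq R(C^i)\cap B_{U_i}$. By Lemma \ref{lem:exchange},
(\ref{eq:prices}) and (\ref{eq:goal}),
\[
\sum_iv_i(T_i)\ge\sum_i\sum_{t\in U_i}\pi_i(C^i,t)\ge(1-\eps)Z\ge(1-5\eps)\opt .
\]
As $n^wq^{O(d)}=n^{O(wq\log q)}$, this proves our second main result.

\begin{theorem}\label{thm:ow}
\ow\ has a deterministic PTAS that uses only value queries. It finds a
solution of value at least $(1-5\eps)\opt$ in time
$n^{O(w\eps^{-1}\log(1/\eps))}$ times a polynomial in the input length.
\end{theorem}

\begin{corollary}
There is a PTAS for GAP with bin-dependent sizes and profits, if
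$0\le s_{i1}\le\cdots\le s_{in}$ and $p_{i1}\ge\cdots\ge p_{in}\ge0$ for
every bin $i$. There is also a PTAS for maximum budgeted allocation,
where $v_i(S)=\min\{c_i,\sum_{j\in S}p_{ij}\}$, if
$p_{i1}\ge\cdots\ge p_{in}\ge0$ for every $i$.
\end{corollary}
\begin{proof}
For GAP, let $v_i(S)$ be the largest profit of a subset of $S$ that fits
into bin $i$. This is an XOS function that does not decrease under
exchanges, but it is NP-hard to evaluate, so we define the prices
differently. For $C\in\LL$, use the knapsack scheme of \cite{IK75} to
find a feasible set $Q\subseteq R(C)$ of profit at least
$(1-\eps)v_i(R(C))$, and let $\pi_i(C,t)$ be the profit of $Q\cap B_t$
in bin $i$. The inequalities of (\ref{eq:prices}) hold, and the equality
holds up to a factor of $1-\eps$. In the end, bin $i$ packs the items of
$T_i$ that are matched to items of $Q$ in the relation
$T_i\preceq R(C^i)\cap B_{U_i}$. This packing is feasible, and its
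profit is at least $(1-6\eps)\opt$. The valuations of budgeted
allocation are monotone and submodular, so Theorem \ref{thm:ow} applies
to them directly.
\end{proof}

\appendix
\section{A lower bound on the number of queries}
We show that the exponent of $n$ must grow at least linearly with
$1/\eps$, even for one chain. The same items are used for both problems.
Let $k$ be a large even integer, and let $L=qk$. For $\ell=1,\ldots,L$,
define
\[
b_\ell=2^{\lfloor(\ell-1)/q\rfloor},\qquad\quad
\rho_\ell=\sum_{h=\ell}^L\frac1{b_h},
\]
and let $\rho_{L+1}=0$. Then $b_\ell(\rho_\ell-\rho_{\ell+1})=1$ and
$b_\ell\rho_\ell<2q$. For every $\ell\le L$ there are $2b_\ell$ items of
profit $\rho_\ell$. Thus $n=2q(2^k-1)$ and $p(I)<4qL$. For a set $T$ of
items, let $y_T\in\mathbb{R}^n$ list its profits in non-increasing
order, followed by zeros.

For $H\subseteq\{1,\ldots,L\}$ with $|H|=L/2$, we define a vector
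$x_H\in\mathbb{R}^n$. For $\ell=1,\ldots,L$ in turn, it has $b_\ell$
entries that equal $\rho_\ell$ if $\ell\in H$, and $\rho_{\ell+1}$
otherwise. Its other entries are zero. This vector is non-increasing,
and it contains $\rho_\ell$ at most $2b_\ell$ times for each
$\ell\le L$. Hence $x_H=y_T$ for some set $T$. The sum $A$ of its
entries does not depend on $H$, and $L/2\le A\le p(I)$. Moreover,
$\|x_H-x_{H'}\|_1=|H\triangle H'|$.

There are at least $2^L/(L+1)$ sets $H$. By Hoeffding's inequality, at
most $2^Le^{-L/8}$ subsets of $\{1,\ldots,L\}$ differ from a given one
in fewer than $L/4$ elements. A greedy choice thus gives a family $\HH$
of at least $e^{L/8}/(L+1)$ sets $H$, any two of which differ in at
least $L/4$ elements. As $L\ge q\log_2(n/(2q))$, we have
$|\HH|=n^{\Omega(q)}$ for large $k$. Let $\delta=L/24$, and say that $T$
is {\it near} $H$ if $\|y_T-x_H\|_1<3\delta$. By the triangle
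inequality, a set of items is near at most one member of $\HH$.

\begin{lemma}\label{lem:hidden}
For \omk\ with one bin and feasibility tests, and for \ow\ with two
bins, there are instances $J_0$ and $J_H$ ($H\in\HH$) with $w=1$ and the
following properties. A query has the same answer in $J_0$ and in $J_H$,
unless its set is near $H$. In every solution of $J_H$ of value at least
$(1-\eps/96)$ times the optimum, the set of the first bin is near $H$.
\end{lemma}
\begin{proof}
Note that $\delta>\frac{\eps}{96}\,p(I)\ge\frac\eps{96}A$.

For \omk, order the items by non-decreasing profit. In $J_0$, a set $T$
is feasible if $p(T)\le A-\delta$. In $J_H$, the sets with $y_T\le x_H$
are feasible as well. Removals and exchanges do not increase any entry
of $y_T$, so both families are closed under them. A set that is feasible
only in $J_H$ has $\|y_T-x_H\|_1=A-p(T)<\delta$, and so it is near $H$.
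The optimum of $J_H$ is $A$, and both properties follow.

For \ow, order the items by non-increasing profit. Let
$\lambda=1-\delta/A\ge1/2$, and define
\[
v_0(T)=\max\bigl\{\min\{p(T),\lambda A\},\ \lambda p(T)\bigr\},\qquad
f_H(T)=\sum_{h=1}^n\min\{y_T(h),x_H(h)\}.
\]
The first bin has the valuation $v_0$ in $J_0$, and $\max\{v_0,f_H\}$ in
$J_H$. The second bin has the valuation $\min\{p(T),p(I)-A\}$ in all the
instances. These functions are non-decreasing in $y_T$, so exchanges do
not decrease them.

We check that they are XOS. The minimum of $p$ and a non-negative
constant is monotone and submodular, and a maximum of XOS functions is
XOS. The function $f_H$ is the maximum, over all permutations $\mu$ of
$\{1,\ldots,n\}$, of the additive function
$\sum_{j\in T}\min\{p_j,x_H(\mu(j))\}$. This holds because matching in
sorted order maximizes, for all $z>0$ simultaneously, the number of
matched pairs whose two members are both at least $z$.

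Suppose that $f_H(T)>v_0(T)$. Since $f_H(T)\le p(T)$, we get
$f_H(T)>\lambda A=A-\delta$. Since $\lambda p(T)<f_H(T)\le A$, we get
$p(T)-f_H(T)<(1/\lambda-1)A=\delta/\lambda\le2\delta$. Therefore
$\|y_T-x_H\|_1=p(T)+A-2f_H(T)<3\delta$, which is the first property.

The optimum of $J_H$ is at least $p(I)$, as we can give the first bin a
set with $y_T=x_H$, and the second bin all other items. Now let the
first bin receive a set $T$ that is not near $H$, so that its value is
$v_0(T)$. If $p(T)\le A$, the total value is at most
$\lambda A+p(I)-A=p(I)-\delta$. Otherwise, it is at most
$\lambda p(T)+p(I)-p(T)\le p(I)-\delta$. This gives the second property.
\end{proof}

Consider an algorithm that makes at most $M$ queries. Fix its random
choices and run it on $J_0$. The queried sets and the set returned for
the first bin are together near at most $M+1$ members of $\HH$. By Lemma
\ref{lem:hidden}, for every other $H\in\HH$ the algorithm behaves in the
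same way on $J_H$, and it misses the ratio $1-\eps/96$. Averaging over
the random choices, there is an instance $J_H$ on which it succeeds with
probability at most $(M+1)/|\HH|$. We conclude the following, which
shows that for constant $w$ the exponent in Theorem \ref{thm:ow} is
optimal up to a factor of $O(\log\frac1\eps)$.

\begin{theorem}
For every fixed $\eps$ and infinitely many $n$, an algorithm that
attains the ratio $1-\eps/96$ with probability at least $1/2$ needs
$n^{\Omega(1/\eps)}$ feasibility tests for \omk, and
$n^{\Omega(1/\eps)}$ value queries for \ow. This holds even for one
chain and at most two bins.
\end{theorem}

\end{document}
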